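\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\theoremstyle{definition}
\newtheorem{cond}[theorem]{{\sc Condition}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\fnorm}[1]{\lVert #1\rVert_\infty}

\begin{document}
\title[Binomial mixtures and the P\'olya urn]{Rates of convergence for binomial
mixtures with an application to the P\'olya urn model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords:} P\'olya urn, Beta distributions, Bernstein polynomials,
order statistics, Wasserstein distance}

\begin{abstract}
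We give a short proof of D\"obler's bound of order $1/n$ for the Beta
approximation of the share of red balls among $n$ draws from a P\'olya urn.
The proof is a single Taylor expansion, conditional on the mixing variable, and
it yields the best possible constant for every $n$ and every urn. The same
construction, combined with Jensen's inequality for order statistics, gives an
explicit bound of order $1/n$ for test functions that are merely Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The P\'olya urn is among the oldest models of reinforcement. Its limit law has
been known for about a century, while sharp rates of convergence are much more
recent. Fix positive integers $r$, $w$ and $c$. The urn starts with $r$ red and
$w$ white balls, and each drawn ball is returned along with $c$ new balls of its
colour. Let $S_n$ count the red balls among the first $n\geq1$ draws, and put
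$V:=S_n/n$, $a:=r/c$ and $b:=w/c$. As $n\to\infty$, the law of $V$ tends to the
Beta distribution $\nu_{a,b}$, whose density is
\begin{equation}\label{density}
p(x)=\frac{x^{a-1}(1-x)^{b-1}}{B(a,b)}\,,\qquad 0<x<1\,.
\end{equation}
In \cite{Doe12}, D\"obler developed a version of Stein's method of exchangeable
pairs that covers this limit. His main application is the following result
\cite[Theorem 4.3]{Doe12}.

\begin{theorem}\label{source}
Let $Z\sim\nu_{a,b}$. There are constants $C_1$ and $C_2$, depending on $a$ and
$b$ alone, such that every twice differentiable $h:\R\to\R$ with $h'$ and $h''$
bounded satisfies
\begin{align}
\bigl|E[h(V)]-E[h(Z)]\bigr|
&\leq\frac{C_1}{n}\fnorm{h'}\frac{\abs{a-b}+a}{2}\notag\\
&\quad+\frac{C_2}{n}\bigl(\fnorm{h'}+\fnorm{h''}\bigr)
\Bigl(\frac16+\frac{a+b-1}{6n}\Bigr)\,.\label{sourcebound}
\end{align}
\end{theorem}

In \cite{Doe12} the constants are bounds for two derivatives of the solution of a
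Stein equation. Much of the work goes into showing that they are finite, and they
are not evaluated. Explicit constants were given later in \cite{Doe15}, and the
same method was applied to urns with more colours in \cite{GRR17}. Recently,
Rapin and Swan \cite{RS26} used it to obtain a first order correction term.

The order $1/n$ is also known in the Wasserstein distance, that is, for Lipschitz
test functions. Goldstein and Reinert \cite{GR13} proved this by comparing two
Stein operators. Mijoule, Peccati and Swan \cite{MPS16} treated general binomial
mixtures by means of a Berry--Esseen bound and a long estimate for a Gaussian
perturbation of $Z$. Janson \cite{Jan19} obtained the same order in all minimal
$L_p$ metrics from asymptotics of the Gamma function, with separate cases
according to the size of $a$ and $b$. For integer $a$ and $b$ there is also a
direct coupling \cite{PRR17}.

None of these tools is needed for Theorem \ref{source}. We may realize $V$ as the
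frequency of successes in $n$ trials with random success probability $Z$. Then
$\abs{V-Z}$ is of order $n^{-1/2}$, so the coupling looks too crude (compare
\cite[Section 1]{Jan19}). However, $V-Z$ is centred given $Z$. The linear term in
the expansion of $h(V)$ about $Z$ therefore has mean zero, and only
$E[(V-Z)^2]=E[Z(1-Z)]/n$ remains. This gives \eqref{sourcebound} with $C_1=0$ and
$C_2=3/4$ for all urns. We do not reprove the general Stein theory of
\cite{Doe12}, which also applies when there is no mixture representation.

Section \ref{general} contains two bounds for arbitrary binomial mixtures, and
Section \ref{urn} applies them to the urn. The proof of the main result, Theorem
\ref{main}, consists of Proposition \ref{smooth} and Lemma \ref{mixture}. The
second bound, Proposition \ref{lipschitz}, is an independent addition that gives
a short proof of the Wasserstein rate. In Section \ref{appendix} we check that
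the particular constant $C_2$ constructed in \cite{Doe12} is never below $3/4$,
so that our bound implies the one stated there.

\section*{Acknowledgements}
The ingredients of our proof are classical. Lemma \ref{mixture} is recalled in
\cite[Section 4]{Doe12}, where it serves to explain the weak convergence.
Proposition \ref{smooth} is an average of the standard error estimate for
Bernstein polynomials; see \cite{Ber12,Lor86}. The closest earlier uses known to
us are \cite[Proposition 3.1]{MPS16}, where the same conditional variance gives a
lower bound of order $1/n$ and an upper bound of order $n^{-1/2}$ in the
Wasserstein distance, and \cite[Section 4.2.1]{RS26}, where the correction term
is recognized as the Beta average of Voronovskaya's term. We have not seen
Theorem \ref{source} deduced in this way. The first identity in \eqref{cdfs} is
also well known and is used, for example, in \cite{DF20}. Weighted variation
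conditions like Condition \ref{cond} are familiar from the $L_1$ theory of
Kantorovich polynomials \cite{Mai78}.

\section{The general theory}\label{general}

Throughout this section, $Z$ is any random variable with values in $[0,1]$. Let
$U_1,\ldots,U_n$ be uniform on $(0,1)$, independent of each other and of $Z$, and
define
\begin{equation}\label{coupling}
S:=\sum_{i=1}^n1_{\{U_i\leq Z\}}\,,\qquad W:=\frac Sn\,.
\end{equation}
Given $Z$, the variable $S$ is binomial with parameters $n$ and $Z$. From now on,
$\fnorm{h'}$ and $\fnorm{h''}$ denote the least Lipschitz constants of $h$ and
$h'$ on $[0,1]$. They do not exceed the supremum norms in Theorem \ref{source}.

\begin{prop}\label{smooth}
If $h:[0,1]\to\R$ has a Lipschitz derivative, then
\[
\bigl|E[h(W)]-E[h(Z)]\bigr|\leq\frac{\fnorm{h''}}{2n}\,E[Z(1-Z)]\,.
\]
Equality holds for $h(x)=x^2$.
\end{prop}

\begin{proof}
By Taylor's formula,
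\[
h(W)-h(Z)=h'(Z)(W-Z)+\rho\,,\qquad
\abs{\rho}\leq\tfrac12\fnorm{h''}(W-Z)^2\,.
\]
Given $Z$, the difference $W-Z$ has mean zero and variance $Z(1-Z)/n$. Taking
expectations gives the bound. For $h(x)=x^2$ we have $\rho=(W-Z)^2$ and
$\fnorm{h''}=2$.
\end{proof}

This is all that Theorem \ref{source} requires. For Lipschitz test functions the
law of $Z$ must have some regularity, and we use the hypothesis of \cite{MPS16}.

\begin{cond}\label{cond}
The variable $Z$ has a density $p$ that is absolutely continuous on compact
subintervals of $(0,1)$, and
$J:=\int_0^1t(1-t)\abs{p'(t)}\,dt$ is finite.
\end{cond}

\begin{prop}\label{lipschitz}
Under Condition \ref{cond}, every Lipschitz function $h:[0,1]\to\R$ satisfies
\[
\bigl|E[h(W)]-E[h(Z)]\bigr|\leq\frac{\fnorm{h'}}{n}\Bigl(1+\frac J2\Bigr)\,.
\]
\end{prop}

\begin{proof}
Let $F$ be the distribution function of $Z$ and let $U_{(1)}<\dots<U_{(n)}$ be
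the ordered sample. Put $x_j:=E[U_{(j)}]=j/(n+1)$ and
$T:=\lfloor(n+1)Z\rfloor$. Almost surely, $T\in\{0,\ldots,n\}$ and
$\abs{T-nZ}\leq1$. For $j=1,\ldots,n$,
\begin{equation}\label{cdfs}
P(S<j)=P(Z<U_{(j)})=E[F(U_{(j)})]\,,\qquad P(T<j)=F(x_j)\,.
\end{equation}
Replacing $h(Z)$ by $h(T/n)$ and summing by parts, we obtain
\begin{equation}\label{parts}
\bigl|E[h(W)]-E[h(Z)]\bigr|\leq\frac{\fnorm{h'}}{n}
\Bigl(1+\sum_{j=1}^n\bigl|E[F(U_{(j)})]-F(x_j)\bigr|\Bigr)\,.
\end{equation}
To bound the sum, let $g(x,t):=\min(x,t)-xt$. Then
\begin{equation}\label{green}
F(x)=x-\int_0^1g(x,t)p'(t)\,dt\,,\qquad 0\leq x\leq1\,.
\end{equation}
Indeed, since $0\leq g(x,t)\leq t(1-t)$, the integral is continuous on $[0,1]$
and vanishes at both ends. On $(0,1)$ its derivative is
$\int_x^1(1-t)p'(t)\,dt-\int_0^xtp'(t)\,dt$, which differs from $-p(x)$ by a
constant. So the difference of the two sides of \eqref{green} is affine and
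vanishes at $0$ and $1$.

As $g$ is concave in $x$, Jensen's inequality shows that
\[
D_j(t):=g(x_j,t)-E[g(U_{(j)},t)]\geq0\,,
\]
and \eqref{green} gives $E[F(U_{(j)})]-F(x_j)=\int_0^1D_j(t)p'(t)\,dt$.
Now we sum over $j$. Ordering the sample does not change a sum, so
$\sum_jE[g(U_{(j)},t)]=n\int_0^1g(x,t)\,dx$. The trapezoidal rule underestimates
the integral of a concave function, and $g(0,t)=g(1,t)=0$, so
$\sum_jg(x_j,t)\leq(n+1)\int_0^1g(x,t)\,dx$. Hence
\[
\sum_{j=1}^nD_j(t)\leq\int_0^1g(x,t)\,dx=\frac{t(1-t)}{2}\,,
\]
and the sum in \eqref{parts} is at most $J/2$.
\end{proof}

\begin{remark}
Proposition \ref{lipschitz} improves the upper bound in
\cite[Theorem 1.2]{MPS16}, where the constant in place of $1+J/2$ is
\[
E\bigl[\abs{1-2Z}+Z^2+(1-Z)^2\bigr]+\frac{3}{\sqrt{2\pi e}}+J>1+J\,.
\]
\end{remark}

\section{Application to the P\'olya urn model}\label{urn}

We return to the urn. From here on, $Z\sim\nu_{a,b}$ and $s:=a+b$.

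\begin{lemma}\label{mixture}
The variable $V$ has the same distribution as $W$ from \eqref{coupling}.
\end{lemma}

\begin{proof}
Fix a sequence of $n$ colours, $k$ of them red. Multiplying the probabilities of
the successive draws, we see that the urn produces it with probability
\[
\frac{\prod_{i=0}^{k-1}(a+i)\prod_{j=0}^{n-k-1}(b+j)}{\prod_{l=0}^{n-1}(s+l)}
=\frac{B(a+k,b+n-k)}{B(a,b)}=E\bigl[Z^k(1-Z)^{n-k}\bigr]\,.
\]
Thus $P(S_n=k)=\binom nkE[Z^k(1-Z)^{n-k}]=P(S=k)$.
\end{proof}

\begin{theorem}\label{main}
For every $n\geq1$ and every $h:[0,1]\to\R$ with Lipschitz derivative,
\[
\bigl|E[h(V)]-E[h(Z)]\bigr|\leq\frac{ab}{2(a+b)(a+b+1)}\,\frac{\fnorm{h''}}{n}\,,
\]
with equality for $h(x)=x^2$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{mixture} with Proposition \ref{smooth} and note that
$E[Z(1-Z)]=ab/(s(s+1))$.
\end{proof}

\begin{cor}\label{cor}
Inequality \eqref{sourcebound} holds whenever $C_1\geq0$ and $C_2\geq3/4$. In
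particular, Theorem \ref{source} is true.
\end{cor}

\begin{proof}
Since $4ab\leq s^2$ and $n\geq1$,
\[
\frac{ab}{2s(s+1)}\leq\frac{\min(1,s)}{8}
\leq\frac34\Bigl(\frac16+\frac{s-1}{6n}\Bigr)\,.\qedhere
\]
\end{proof}

The second derivative can be dropped altogether.

\begin{theorem}\label{wasserstein}
For every $n\geq1$ and every Lipschitz function $h:[0,1]\to\R$,
\[
\bigl|E[h(V)]-E[h(Z)]\bigr|\leq
\Bigl(3+\sqrt{\frac{ab}{a+b}}\,\Bigr)\frac{\fnorm{h'}}{2n}\,.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{mixture} and Proposition \ref{lipschitz}, it suffices to show that
$J\leq1+\sqrt{ab/s}$. From \eqref{density} we get $J=E[\abs{Y}]$ with
$Y:=(a-1)(1-Z)-(b-1)Z$. If $s\leq2$, then $\abs{Y}\leq1$. If $s>2$, then
\[
\abs{E[Y]}=\frac{\abs{a-b}}{s}\leq1\,,\qquad
\operatorname{Var}(Y)=\frac{(s-2)^2ab}{s^2(s+1)}\leq\frac{ab}{s}\,,
\]
and $E[\abs{Y}]\leq\abs{E[Y]}+\sqrt{\operatorname{Var}(Y)}$.
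\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The proofs apply to all real $a,b>0$. The constant in Theorem \ref{main} is
less than $1/8$ for all of them.
\item The equality case of Theorem \ref{main} shows that the order $1/n$ in
Theorem \ref{wasserstein} cannot be improved, as was first proved in
\cite{GR13}.
\end{enumerate}
\end{remark}

\section{Appendix}\label{appendix}

This section only compares our bound with the particular constants of
\cite[Proposition 3.8]{Doe12}. Nothing above depends on it.

We recall how these constants arise. Put $\eta(x):=x(1-x)$ and
$\gamma(x):=a-sx$, so that $(\eta p)'=\gamma p$. The Stein equation
$\eta f'+\gamma f=h-E[h(Z)]$ is solved on $(0,1)$ by
\[
f_h(x):=\frac{1}{\eta(x)p(x)}\int_0^x\bigl(h(t)-E[h(Z)]\bigr)p(t)\,dt\,.
\]
The constant $C_1=C_1(a,b)$ is a number such that
$\fnorm{f_h'}\leq C_1\fnorm{h'}$ for all Lipschitz $h$. The constant $C_2$ is a
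common bound for the two coefficients in the estimate
\[
\fnorm{f_h''}\leq C_1(a+1,b+1)\bigl(\fnorm{h''}+s\,C_1(a,b)\fnorm{h'}\bigr)\,,
\]
which precedes \cite[Proposition 3.6]{Doe12} and is here rescaled to $[0,1]$. By
construction, therefore,
\begin{equation}\label{c2}
C_2\geq C_1(a+1,b+1)\max\bigl(1,\,s\,C_1(a,b)\bigr)\,.
\end{equation}

\begin{prop}\label{constants}
For any valid choice of the numbers $C_1(\cdot,\cdot)$, inequality \eqref{c2}
implies $C_2\geq3/4$. Hence Corollary \ref{cor} gives \eqref{sourcebound} with
the constants of \cite{Doe12}.
\end{prop}

\begin{proof}
Fix $x\in(0,1)$ and take $h(t):=\abs{t-x}$. Write $L:=E[(x-Z)_+]$,
$R:=E[(Z-x)_+]$ and $F:=P(Z\leq x)$. Then $E[h(Z)]=L+R$, and at the point $x$ we
have
\[
\gamma=s(R-L)\,,\qquad \eta p=\gamma F+sL\,,\qquad \eta pf_h=L-(L+R)F\,.
\]
Inserting these into the Stein equation gives $\eta^2pf_h'=-2sLR$ at $x$. As
$f_h'$ is continuous on $(0,1)$, it follows that
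$C_1(a,b)\geq2sLR/(\eta(x)^2p(x))$.

As $x\searrow0$, we have $R\to a/s$ and $L/(\eta^2p)\to1/(a(a+1))$, and the other
endpoint is symmetric. At $x=a/s$ we have $L=R=\eta p/s$. With $m:=\min(a,b)$ we
conclude that
\[
C_1(a,b)\geq\frac{2}{m+1}\qquad\text{and}\qquad
C_1(a,b)\geq\frac2s\,p\Bigl(\frac as\Bigr)\,.
\]
If $m\leq2/3$, the first bound and \eqref{c2} give $C_2\geq2/(m+2)\geq3/4$.

If $m>2/3$, we use Stirling's formula
$\Gamma(y)=\sqrt{2\pi}\,y^{y-1/2}e^{-y+\theta(y)}$, in which
$0<\theta(y)<1/(12y)$. It yields
\[
p\Bigl(\frac as\Bigr)
=\sqrt{\frac{s^3}{2\pi ab}}\;e^{\theta(s)-\theta(a)-\theta(b)}
\geq\sqrt{\frac{2s}{\pi}}\;e^{-1/4}\,.
\]
Thus $C_1(a,b)\geq e^{-1/4}\sqrt{8/(\pi s)}$, and the same holds for
$C_1(a+1,b+1)$ with $s+2$ in place of $s$. Since $s>4/3$, \eqref{c2} gives
\[
C_2\geq\frac{8}{\pi\sqrt e}\sqrt{\frac{s}{s+2}}
\geq\frac{8}{\pi\sqrt e}\sqrt{\frac25}>\frac34\,.\qedhere
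\]
\end{proof}

\begin{remark}
One might also want \eqref{sourcebound} for numbers smaller than those
constructed in \cite{Doe12}, assuming only that
$\fnorm{f_h'}\leq C_1\fnorm{h'}$ and
$\fnorm{f_h''}\leq C_2(\fnorm{h'}+\fnorm{h''})$. This follows from a condensed
form of the calculations in \cite{Doe12,GR13}. Let
$u:=(V+a/n)(1-V)$ and $d:=V(1-V+b/n)$, and let $G$ be a primitive of $f_h$. The
formula in the proof of Lemma \ref{mixture} gives
\[
(k+a)(n-k)P(S_n=k)=(k+1)(n-k-1+b)P(S_n=k+1)\,,
\]
and hence
$E[u\,(G(V+\frac1n)-G(V))+d\,(G(V-\frac1n)-G(V))]=0$.
We have $n(u-d)=\gamma(V)$ and $u+d=2\eta(V)+(a(1-V)+bV)/n$, so expanding $G$
yields
\[
\bigl|E[\eta(V)f_h'(V)+\gamma(V)f_h(V)]\bigr|
\leq\frac{\max(a,b)}{2n}\fnorm{f_h'}+\frac{E[u+d]}{6n}\fnorm{f_h''}\,.
\]
The left side equals $\abs{E[h(V)]-E[h(Z)]}$. It remains to note that
$\max(a,b)\leq\abs{a-b}+a$ and
$E[u+d]=2ab(n+s)/(ns(s+1))\leq(n+s-1)/n$.
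\end{remark}

\end{document}
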